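\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Capacities and the $q$-dimensions of typical self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\lD}{\underline{D}}
\newcommand{\uD}{\overline{D}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
\noindent In 1999 Falconer found the $q$-dimensions of self-affine measures for almost all translations when $1<q\leq 2$, and asked what happens for other $q$. For $0<q<1$ we show that the $q$-dimensions are almost surely constant, are given by a capacity of the underlying measure, and, for almost all choices of matrices, can be computed from a chain of pressure equations, one for each singular value. For $q>2$ we prove that Falconer's formula remains valid whenever the matrices are dominated in a weak sense, which includes all similarities and all systems with a common linear part. Some such hypothesis is needed: for every $q>2$ we give planar matrices for which the $q$-dimension is not almost surely constant.
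\end{abstract}

\section{Introduction}

The $q$-dimensions of a compactly supported measure $\eta$ on $\R^d$ describe the moment sums $M_r^q(\eta)=\sum_Q\eta(Q)^q$, where $Q$ runs over the half-open mesh cubes of side $r$. For $q>0$, $q\neq1$, the {\it lower} and {\it upper $q$-dimensions} $\lD_q(\eta)$ and $\uD_q(\eta)$ are the lower and upper limits of $\log M_r^q(\eta)/((q-1)\log r)$ as $r\to0$. If they agree we write $D_q(\eta)$, and $(q-1)D_q(\eta)$ is the {\it $L^q$-spectrum} of $\eta$.

Let $T_1,\ldots,T_m$, $m\geq2$, be invertible $d\times d$ matrices with $\|T_i\|<\frac12$ and let $p=(p_1,\ldots,p_m)$ be a positive probability vector. For $a=(a_1,\ldots,a_m)\in\R^{md}$ the maps $f_i(z)=T_iz+a_i$ determine a {\it self-affine measure}, the probability measure satisfying $\mu_a=\sum_ip_i\,f_i\mu_a$. For a word $I=i_1\ldots i_n$ we write $T_I$, $f_I$ and $p_I$ for the corresponding products and compositions, and $\alpha_1(I)\geq\cdots\geq\alpha_d(I)$ for the singular values of $T_I$. The singular value function is $\Phi^s=\alpha_1\cdots\alpha_{k-1}\alpha_k^{s-k+1}$ for $k-1\leq s\leq k\leq d$, with $\Phi^s=(\Phi^d)^{s/d}$ for $s>d$. The {\it pressure} of a positive function $\psi$ on words is
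$$P(\psi)\ =\ \varlimsup_{n\to\infty}\frac1n\log\sum_{|I|=n}\psi(I).$$
Let $s_q$ be the value of $s$ for which $p_I^q\,\Phi^s(I)^{1-q}$ has zero pressure. Falconer \cite{Fa99} proved that if $1<q\leq2$ then
\be\label{falc}
D_q(\mu_a)\ =\ \min\{s_q,d\}
\ee
for Lebesgue almost all $a$, and raised the problem of finding the almost sure value outside this range.

Progress on this problem has been partial. Barral and Feng \cite{BF} extended \eqref{falc} to parts of the ranges $0<q<1$ and $q>2$, under restrictions on the size of the spectrum or the form of the matrices. The formula holds for all $q>1$ if new random translations are drawn at every step of the construction \cite{Fa10}, but the measure is then no longer self-affine. On the line, Shmerkin \cite{Sh} obtained \eqref{falc} for all $q>1$ under exponential separation, using additive combinatorics; see \cite{CS} for certain self-similar measures in $\R^d$. Also on the line, Barral and Feng \cite{BF2} found the value for $0<q<1$, which need not be \eqref{falc}. There are formulae for separated carpets and sponges \cite{FW,Fr,Ko} and results for some separated planar systems with positive or dominated matrices \cite{FK,BKK}. The bound $q\leq2$ is the natural limit of estimates on pairs of points, and for orthogonal projections of general measures it cannot be passed \cite{HK}.

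We approach the problem through the idea that Falconer \cite{Fa17} used for the box dimensions of projections. At each scale $r$ one takes as kernel the probability that two points are mapped to within distance $r$, chooses a measure of least energy for that scale alone, and finds that the resulting capacity controls the image from above always and from below almost surely. Feng, Lo and Ma \cite{FLM} have applied this to box dimensions of subsets of self-affine sets. For $q$-dimensions the gain is that the measure whose energy is estimated need not be the measure under study.

For $0<q<1$ we will define in \eqref{cap} a capacity in which the competing measures are constrained to lie below a given one. In Section \ref{secmom} we show that for all matrices its growth rate gives the $q$-dimensions of $\mu_a$ for almost all $a$. In Section \ref{secform} we evaluate this rate. Define $\gamma_1,\ldots,\gamma_d$, one after another, by
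\be\label{gam}
\min_{q\leq\theta\leq1}P\Big(p_I^{\theta}\prod_{j=1}^k\alpha_j(I)^{1-\theta\gamma_j}\Big)\ =\ 0\qquad(k=1,\ldots,d).
\ee
If the matrices satisfy an irreducibility condition, as almost all do, or are weakly dominated, then for almost all $a$
\be\label{new}
D_q(\mu_a)\ =\ \frac1{1-q}\sum_{k=1}^d(1-q\gamma_k)\qquad(0<q<1).
\ee
This is Theorem \ref{small}. For $d=1$ it reduces to the formula of \cite{BF2}.

In Theorem \ref{large} we prove that for weakly dominated matrices and almost all $a$, formula \eqref{falc} holds for every $q>1$ and every $p$. This covers similarities in any dimension, systems with $T_1=\cdots=T_m$, and open sets of matrices, such as the positive matrices in the plane. No separation is assumed. Finally, Theorem \ref{example} shows that for each $q>2$ there are matrices for which no formula in terms of the $T_i$ and $p$ can hold for almost all $a$. Thus the bound $q\leq 2$ in Falconer's theorem is sharp for general matrices. We do not decide which of the remaining matrices satisfy \eqref{falc} for $q>2$, and we do not consider negative $q$.

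\section{Capacities and $q$-dimensions for $0<q<1$}

Let $\Sigma=\{1,\ldots,m\}^{\mathbb N}$, with shift $\sigma$ and cylinders $[I]$. We write $x|n=x_1\ldots x_n$, and $x\wedge y$ for the longest common initial word of $x$ and $y$. Then $\mu_a=\pi_a\mu$, where $\mu$ is the Bernoulli measure with $\mu[I]=p_I$ and $\pi_ax=\sum_{j\geq0}T_{x|j}\,a_{x_{j+1}}$.

Moment sums change by a bounded factor if $r$ does. Since scaling $a$ just scales $\mu_a$, we may therefore assume, except in Section \ref{secex}, that $|a_i|\leq\frac12$ for all $i$. We write $\P$ for normalised Lebesgue measure on the set of such $a$ and $\E$ for its expectation. The closed unit ball $B$ then satisfies $f_i(B)\subset B$ and $\pi_a[I]\subset f_I(B)$. Put $\alpha_-=\min_i\alpha_d(i)$ and $\alpha_+=\max_i\alpha_1(i)$. Throughout, $r$ is small,
$$N\ =\ \lceil\log_2(1/r)\rceil,$$
and $c$ denotes a positive constant, independent of $r$ and of the words involved, which may change from line to line.

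\subsection{Kernels and energies}

The counterpart of the kernel $\min\{1,(r/|x|)^s\}$ of \cite{Fa17} is $Z_r(x\wedge y)$, where
\be\label{ker}
Z_r(I)\ =\ \prod_{k=1}^d\min\Big\{1,\frac r{\alpha_k(I)}\Big\}\ =\ \min_{k=0,\ldots,d}\frac{r^k}{\Phi^k(I)}
\ee
and $Z_r(x\wedge x)=1$; see \cite{JPS,FLM}. The following estimates go back to \cite{Fa88,So,JPS}. We include the short proof.

\begin{lem}\label{trans}
{\rm(a)} If $x_1\neq y_1$ then the random vector $\pi_ax-\pi_ay$ has a density on $\R^d$ bounded by $c$.

{\rm(b)} $\P(|\pi_ax-\pi_ay|\leq r\sqrt d\,)\leq cZ_r(x\wedge y)$ for all $x,y\in\Sigma$.

{\rm(c)} For every $a$ the set $\pi_a[I]$ meets at most $c/Z_r(I)$ mesh cubes of side $r$.
\end{lem}

\begin{proof}
We have $\pi_ax-\pi_ay=a_{x_1}-a_{y_1}+\sum_iE_ia_i$ for matrices $E_i$ with $\sum_i\|E_i\|\leq2\alpha_+/(1-\alpha_+)$. For one $i\in\{x_1,y_1\}$ we have $\|E_i\|\leq\alpha_+/(1-\alpha_+)<1$, so the coefficient $\pm{\rm Id}+E_i$ of $a_i$ has determinant bounded away from $0$. Conditioning on the other translations gives (a).

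For (b) let $I=x\wedge y$. The event requires $\pi_a\sigma^{|I|}x-\pi_a\sigma^{|I|}y$ to lie in $2B\cap T_I^{-1}(r\sqrt dB)$, a set of volume at most $cZ_r(I)$, and (a) applies. Part (c) holds since $f_I(B)$ lies in a box with sides $2\alpha_k(I)$.
\end{proof}

The {\it energy} of a finite Borel measure $\nu$ on $\Sigma$, of total mass $\|\nu\|$, is
$$\En_r(\nu)\ =\ \int\!\!\int Z_r(x\wedge y)\,d\nu(x)d\nu(y).$$
As $Z_r(I)=1$ for $|I|\geq N$, the potential $\int Z_r(x\wedge y)d\nu(y)$ is at most $\sum_{j=0}^N\nu[x|j]Z_r(x|j)$. Hence
\be\label{enbound}
\En_r(\nu)\ \leq\ (N+1)\,\|\nu\|\max_{|I|\leq N}\nu[I]Z_r(I).
\ee
For $0\leq q\leq1$ we define the {\it $q$-capacity} of $\mu$ by
\be\label{cap}
C_r^q(\mu)\ =\ \sup\Big\{\frac{\|\nu\|^{2-q}}{\En_r(\nu)^{1-q}}\ :\ 0\leq\nu\leq\mu,\ \nu\neq0\Big\}.
\ee
When $q=0$ this is the reciprocal of the least energy of a probability measure on the support of $\mu$, which is the capacity used in \cite{Fa17,FLM}. Related kernels were applied to $q$-dimensions of projections in \cite{FO}.

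\subsection{Capacities and moment sums}\label{secmom}

In this subsection $\mu$ may be any Borel probability measure on $\Sigma$. The next two lemmas compare the moment sums of $\mu_a=\pi_a\mu$ with the capacity.

\begin{lem}\label{up}
Let $0<q<1$. For every $a$ and all small $r$, $\ M_r^q(\mu_a)\leq cN^2C_r^q(\mu)$.
\end{lem}

\begin{proof}
We have $M_r^q(\mu_a)\geq1$, while the cubes of mass at most $r^{(d+1)/q}$ contribute at most $cr$. Grouping the other cubes dyadically by mass, we find $t>0$ and a family $\mathcal Q$ of cubes, each with mass in $(t/2,t]$, such that $M_r^q(\mu_a)\leq cN\,t^q\#\mathcal Q$. Let $\nu$ be the restriction of $\mu$ to $\pi_a^{-1}(\bigcup\mathcal Q)$, so that $\|\nu\|\geq\frac12t\,\#\mathcal Q$. By Lemma \ref{trans}(c), $\nu[I]Z_r(I)\leq ct$ for all $I$, so $\En_r(\nu)\leq cNt\|\nu\|$ by \eqref{enbound}. Thus
$$C_r^q(\mu)\ \geq\ \|\nu\|(cNt)^{q-1}\ \geq\ (cN)^{-1}t^q\#\mathcal Q.\eqno\qedhere$$
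\end{proof}

\begin{lem}\label{low}
Let $0<q<1$. For almost all $a$ we have $M_r^q(\mu_a)\geq n^{-2}C_r^q(\mu)$ for $r=2^{-n}$ and all large $n$.
\end{lem}

\begin{proof}
For $r=2^{-n}$ choose $\nu_n\leq\mu$ achieving at least half of the supremum in \eqref{cap}. By Lemma \ref{trans}(b), $\E M_r^2(\pi_a\nu_n)\leq c\,\En_r(\nu_n)$. Hence $\sum_nn^{-2}M_r^2(\pi_a\nu_n)/\En_r(\nu_n)$ has finite expectation, and for almost all $a$ we have $M_r^2(\pi_a\nu_n)\leq n^2\En_r(\nu_n)$ for large $n$. By H\"older's inequality,
$$\|\nu_n\|^{2-q}\ \leq\ M_r^q(\pi_a\nu_n)\,M_r^2(\pi_a\nu_n)^{1-q}\ \leq\ M_r^q(\mu_a)\,n^{2-2q}\,\En_r(\nu_n)^{1-q},$$
which gives the conclusion.
\end{proof}

\begin{theo}\label{profile}
Let $\mu$ be a Borel probability measure on $\Sigma$. For almost all $a$, and for all $0<q<1$,
$$\lD_q(\mu_a)\ =\ \varliminf_{r\to0}\frac{\log C_r^q(\mu)}{(q-1)\log r}\quad\mbox{and}\quad\uD_q(\mu_a)\ =\ \varlimsup_{r\to0}\frac{\log C_r^q(\mu)}{(q-1)\log r}.$$
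\end{theo}

\begin{proof}
The limits may be taken along $r=2^{-n}$, so for rational $q$ this follows from Lemmas \ref{up} and \ref{low}. Both $\log M_r^q(\mu_a)$ and $\log C_r^q(\mu)$ are convex in $q\in(0,1)$, with values in $[0,cN]$. After division by $N$ they are therefore equicontinuous on compact subintervals, and the result extends to all $q$.
\end{proof}

\subsection{Conditions on the matrices}\label{seccond}

We will use two hypotheses on $T_1,\ldots,T_m$.

\begin{itemize}
\item[(I)] {\it Irreducibility.} For each $1\leq k<d$, no non-empty finite union of proper non-zero subspaces of $\bigwedge^k\R^d$ is invariant under all the $\bigwedge^kT_i$.

\item[(D)] {\it Weak domination.} For each $1\leq k<d$, either there are $c$ and $\tau<1$ with $\alpha_{k+1}(I)\leq c\tau^{|I|}\alpha_k(I)$ for all $I$, in which case we call $k$ a {\it gap}, or else $\max_{|I|=n}\log(\alpha_k(I)/\alpha_{k+1}(I))=o(n)$.
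\end{itemize}

Condition (I) holds if the $T_i$ generate a Zariski dense subgroup of $GL(d,\R)$, and so for almost all tuples. Condition (D) holds if the $T_i$ are similarities, if they are all equal, or if all their minors are positive.

Suppose that (D) holds, and let $\G$ consist of the gaps together with $0$ and $d$. For $x\in\widehat\Sigma=\{1,\ldots,m\}^{\mathbb Z}$ write $x^-=(x_j)_{j\leq0}$. We define $x|n$ and $\pi_ax$ using $(x_j)_{j\geq1}$ as before. By Bochi and Gourmelon \cite[Theorem A and its proof]{BG}, each gap $k$ gives a dominated splitting for the cocycle of transposes $T_{x_1}^*$. Its dominating subspace $W_k(x)$ is the limit, at a uniform exponential rate, of the span of the $k$ longest axes of $T^*_{x_{1-n}\ldots x_0}B$. Put $W_0=\{0\}$ and $W_d=\R^d$, and let $\Pi_k(x)$ be orthogonal projection onto $W_k(x)$. For $k\in\G$ we then have:

\begin{itemize}
\item[(W1)] $W_k(x)$ depends only on $x^-$, and there is $\tau<1$ such that $\|\Pi_k(x)-\Pi_k(y)\|\leq c\tau^n$ whenever $x_j=y_j$ for $-n<j\leq0$;

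\item[(W2)] $T_{x|n}^*$ maps $W_k(x)$ onto $W_k(\sigma^nx)$, and the singular values of this restriction are within a factor $c$ of $\alpha_1(x|n),\ldots,\alpha_k(x|n)$.
\end{itemize}

Taking adjoints in (W2), for $k\in\G\setminus\{0\}$ and $v\in\R^d$,
\be\label{adj}
\Pi_k(x)T_{x|n}=\Pi_k(x)T_{x|n}\Pi_k(\sigma^nx),\qquad|\Pi_k(\sigma^nx)v|\ \leq\ \frac{c\,|\Pi_k(x)T_{x|n}v|}{\alpha_k(x|n)}.
\ee
Let $\Lambda_k(x)=-\log|\det(T_{x_1}^*|_{W_k(x)})|$ for $k\in\G$, with $\Lambda_0=0$. Define $\Lambda_s$ for $0\leq s\leq d$ by linear interpolation between consecutive elements of $\G$. These functions are continuous on $\widehat\Sigma$. By (W2) and the second alternative in (D),
\be\label{birk}
\sum_{j=0}^{n-1}\Lambda_s(\sigma^jx)\ =\ -\log\Phi^s(x|n)+o(n)
\ee
uniformly in $x$.

Under either hypothesis, words can be joined with little loss in their singular values. The argument in case (I) is a standard one, compare \cite{BM}.

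\begin{lem}\label{join}
Assume {\rm(I)} or {\rm(D)}. There is an integer $\ell_0$ such that the following holds for each $\epsilon>0$ and all large $\ell$. Given words $J_1,\ldots,J_n$ of length $\ell$, there are words $U_1,\ldots,U_n$ of length at most $\ell_0$ with
$$\Phi^k(U_1J_1\ldots U_iJ_i)\ \geq\ e^{-\epsilon\ell i}\,\Phi^k(J_1)\cdots\Phi^k(J_i)\qquad(1\leq i\leq n,\ k=1,\ldots,d).$$
\end{lem}

\begin{proof}
Under (D) this follows from \eqref{birk}, with the $U_i$ empty.

Under (I), the Zariski closure of $\{T_I\}$ in $GL(d,\R)$ is a group whose identity component $G^0$ acts irreducibly on each $\bigwedge^k\R^d$. Let $A_k,A'_k$ be endomorphisms of $\bigwedge^k\R^d$ of norm $1$. For each $k$ the set of $g\in G^0$ with $A_k(\bigwedge^kg)A'_k\neq0$ is non-empty and Zariski open. Since $G^0$ is an irreducible variety, these sets have a non-empty open intersection, which contains some $T_U$. By compactness, finitely many words $U$ serve for all choices of the $A_k,A'_k$, with a uniform lower bound for the norms of the products. As $\Phi^k(I)=\|\bigwedge^kT_I\|$, for any $I$ and $J$ one of these $U$ satisfies $\Phi^k(IUJ)\geq c^{-1}\Phi^k(I)\Phi^k(J)$ for all $k$. Now take $\ell$ with $e^{\epsilon\ell}\geq c$ and choose the $U_i$ in turn.
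\end{proof}

\subsection{A formula for the $q$-dimensions}\label{secform}

From now on $\mu$ is the Bernoulli measure. Fix $0<q<1$ and write
$$\psi_{k,\theta}(I)\ =\ p_I^\theta\prod_{j=1}^k\alpha_j(I)^{1-\theta\gamma_j}\qquad(0\leq k\leq d,\ q\leq\theta\leq1).$$
The pressure $P(\psi_{k,\theta})$ is continuous in $(\theta,\gamma_k)$ and increases with $\gamma_k$ at rate at least $q\log2$, so \eqref{gam} defines the $\gamma_k$ uniquely. Let $\theta_k$ attain the minimum in \eqref{gam}. Note that \eqref{gam} also holds for $k=0$, with $\theta_0=1$. We recall that $\alpha_1^{t_1}\cdots\alpha_k^{t_k}$ is submultiplicative on matrices if $t_1\geq\cdots\geq t_k\geq0$, being a product of non-negative powers of $\Phi^1,\ldots,\Phi^k$.

\begin{lem}\label{inter}
We have $1/\theta_{k-1}\leq\gamma_k\leq1/\theta_k$ for $1\leq k\leq d$. Moreover $\sum_{|I|=\ell}\psi_{k,\theta}(I)\geq1$ for all $k$, $\ell$ and $\theta\in[q,1]$.
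\end{lem}

\begin{proof}
We use $\psi_{k,\theta}=\psi_{k-1,\theta}\,\alpha_k^{1-\theta\gamma_k}$ and $\alpha_k(I)\leq2^{-|I|}$. If $\theta_{k-1}\gamma_k<1$ then $P(\psi_{k,\theta_{k-1}})<P(\psi_{k-1,\theta_{k-1}})=0$. If $\theta_k\gamma_k>1$ then $P(\psi_{k-1,\theta_k})<P(\psi_{k,\theta_k})=0$. Each contradicts \eqref{gam}. In particular the $\gamma_k$ are non-decreasing and the $\theta_k$ are non-increasing.

The second assertion is clear for $k=0$. If $\theta\gamma_k\leq1$ then $\psi_{k,\theta}$ is submultiplicative, so the sum is at least $\exp(\ell P(\psi_{k,\theta}))\geq1$. Otherwise $\psi_{k,\theta}\geq\psi_{k-1,\theta}$ and we use induction.
\end{proof}

The upper bound needs no hypothesis on the matrices.

\begin{prop}\label{upper}
For every $a$, $\ M_r^q(\mu_a)\leq r^{-\sum_k(1-q\gamma_k)-o(1)}$ as $r\to0$.
\end{prop}

\begin{proof}
For an invertible matrix $A$ with $\|A\|\leq1$, let $M^\theta(A)$ be the supremum of $M_r^\theta$ over all translates of the measure $A\mu_a$. Put $\alpha_{d+1}=0$. We show by induction on $k$ that if $\alpha_{k+1}(A)\leq r$ and $q\leq\theta\leq\theta_k$ then
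\be\label{ind}
M^\theta(A)\ \leq\ r^{-o(1)}\prod_{j=1}^k\max\Big\{1,\frac{\alpha_j(A)}r\Big\}^{1-\theta\gamma_j},
\ee
uniformly in $A$. The proposition is the case $k=d$, $A={\rm Id}$, $\theta=q$.

For $k=0$ the measures meet boundedly many cubes, so \eqref{ind} holds. Let $k\geq1$. We may assume that $\alpha_k(A)>r$, since otherwise the previous case applies. Let $\mathcal I$ be the set of minimal words with $\alpha_k(AT_I)\leq r$. They have length at most $N$, they satisfy $\alpha_k(AT_I)>\alpha_-r$, and $\mu_a=\sum_{I\in\mathcal I}p_If_I\mu_a$.

First take $\theta=\theta_k$. By Lemma \ref{inter} the exponents in \eqref{ind} are non-increasing and non-negative. Subadditivity of $t\mapsto t^\theta$, the inductive hypothesis and submultiplicativity give
\begin{align*}
M^\theta(A)\ \leq\ \sum_{I\in\mathcal I}p_I^\theta M^\theta(AT_I)\ &\leq\ r^{-o(1)}\sum_{I\in\mathcal I}p_I^\theta\prod_{j=1}^k\Big(\frac{\alpha_j(AT_I)}r\Big)^{1-\theta\gamma_j}\\
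&\leq\ r^{-o(1)}\prod_{j=1}^k\Big(\frac{\alpha_j(A)}r\Big)^{1-\theta\gamma_j}\sum_{|I|\leq N}\psi_{k,\theta_k}(I).
\end{align*}
The last sum is at most $r^{-o(1)}$ because $P(\psi_{k,\theta_k})=0$.

Now let $\theta<\theta_k$. A translate of $A(B)$ meets at most $V=c\prod_{j\leq k}(\alpha_j(A)/r)$ cubes. By H\"older's inequality $M^\theta(A)\leq V^{1-\theta/\theta_k}M^{\theta_k}(A)^{\theta/\theta_k}$, which gives \eqref{ind}.
\end{proof}

For the lower bound we construct a test measure for \eqref{cap} whose statistics change each time one of the singular values passes the scale $r$. Measures built in several such stages also occur for separated sponges \cite{Ko}.

\begin{prop}\label{lower}
Assume {\rm(I)} or {\rm(D)}. Then $C_r^q(\mu)\geq r^{-\sum_k(1-q\gamma_k)+o(1)}$ as $r\to0$.
\end{prop}

\begin{proof}
Fix $\epsilon>0$, and take $\ell\geq\ell_0/\epsilon$ large enough for Lemma \ref{join}. In this proof $c$ does not depend on $\epsilon$ or $\ell$, and $r$ is small in terms of both.

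For $1\leq k\leq d$ let $\theta^*$ minimise $g(\theta)=\log\sum_{|J|=\ell}\psi_{k,\theta}(J)$ on $[q,1]$. Let $\beta_k$ be the probability distribution on words of length $\ell$ that is proportional to $\psi_{k,\theta^*}$. Denote the means under $\beta_k$ of $-\log\beta_k(J)$, $-\log p_J$ and $-\log\alpha_j(J)$ by $H_k$, $\iota_k$ and $\chi_{kj}$, and put
$$e_k=H_k-\sum_{j\leq k}\chi_{kj},\qquad b_k=\iota_k-\sum_{j\leq k}\gamma_j\chi_{kj}.$$
Since $\log\psi_{k,\theta}$ is affine in $\theta$, the choice of $\theta^*$ and Lemma \ref{inter} give
\be\label{saddle}
e_k-\theta b_k\ =\ g(\theta^*)+(\theta-\theta^*)g'(\theta^*)\ \geq\ 0\qquad(q\leq\theta\leq1).
\ee
Define $u_d,\ldots,u_1$ successively by
\be\label{times}
\sum_{k\geq j}u_k\chi_{kj}\ =\ 1\qquad(j=d,\ldots,1).
\ee
These numbers are non-negative because $\chi_{kj}\leq\chi_{k,j+1}$, and the case $j=1$ shows that $\ell\sum_ku_k\leq1/\log2$.

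Let $L=\log(1/r)$. Choose independent random words $J_1,\ldots,J_n$ in stages $k=d,\ldots,1$, where stage $k$ consists of $\lfloor u_kL\rfloor$ words with law $\beta_k$. Thus $n\ell\leq2L$. Consider the partial sums of $\log p_{J_i}$, of $\log\alpha_j(J_i)$, and of the logarithms of the probabilities of the $J_i$. By Kolmogorov's maximal inequality, with probability at least $\frac12$ all of them lie within $L^{2/3}$ of their means.

To each such outcome $\omega$ attach the word $w(\omega)=U_1J_1\ldots U_nJ_n$ of Lemma \ref{join}. There are at most $(\ell_0+1)^n\leq r^{-2\epsilon}$ possibilities for $(|U_1|,\ldots,|U_n|)$, so one of them occurs on a set $\Omega$ of outcomes with probability at least $\frac12r^{2\epsilon}$. For $\omega\in\Omega$ the blocks $J_i$ occupy fixed positions. In particular the words $w(\omega)$ are distinct and have the same length. Put
$$\lambda\ =\ \sum_{\omega\in\Omega}\frac{{\rm Prob}(\omega)}{p_{w(\omega)}}\,\mu|_{[w(\omega)]}.$$
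Then $\frac12r^{2\epsilon}\leq\|\lambda\|\leq1$. The connecting words have total length at most $2\epsilon L$, so $t\lambda\leq\mu$ for $t=r^{\Delta+c\epsilon}$, where, using \eqref{times},
\be\label{delta}
\Delta\ =\ \sum_ku_k(\iota_k-H_k)\ =\ \sum_ku_k(b_k-e_k)+\sum_j(\gamma_j-1).
\ee

To estimate the energy, let $I$ be an initial part of some $w(\omega)$. Suppose that the complete blocks in $I$ are those of the stages $l>k$ together with $uL$ blocks of stage $k$, where $0\leq u\leq u_k$. Then $\lambda[I]$ is at most the probability of these blocks, so
$$\log\lambda[I]\ \leq\ -L\Big(\sum_{l>k}u_lH_l+uH_k\Big)+o(L).$$
By \eqref{ker} and Lemma \ref{join},
$$\log Z_r(I)\ \leq\ -kL-\log\Phi^k(I)\ \leq\ -kL+L\sum_{j\leq k}\Big(\sum_{l>k}u_l\chi_{lj}+u\chi_{kj}\Big)+c\epsilon L.$$
We add these, noting that $\sum_{l>k}u_l\sum_{k<j\leq l}\chi_{lj}=d-k$ by \eqref{times}. This gives
$$\lambda[I]Z_r(I)\ \leq\ r^{\,d+\sum_{l>k}u_le_l+ue_k-c\epsilon}\ \leq\ r^{F-c\epsilon},\quad\mbox{where}\quad F=d+\min_{0\leq k\leq d}\sum_{l>k}u_le_l.$$
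If instead $I$ extends some $w(\omega)$ the same bound holds, since $Z_r\leq1$ and $\sum_lu_lH_l=d+\sum_lu_le_l\geq F$. All other cylinders are null. Hence $\En_r(\lambda)\leq r^{F-c\epsilon}$ by \eqref{enbound}, and taking $\nu=t\lambda$ in \eqref{cap},
$$C_r^q(\mu)\ \geq\ t^q\|\lambda\|^{2-q}\En_r(\lambda)^{q-1}\ \geq\ r^{q\Delta-(1-q)F+c\epsilon}.$$
If $k$ attains the minimum in $F$, then by \eqref{delta}
$$(1-q)F-q\Delta\ =\ \sum_j(1-q\gamma_j)+\sum_{l>k}u_l(e_l-qb_l)+q\sum_{l\leq k}u_l(e_l-b_l).$$
The last two sums are non-negative by \eqref{saddle}, and $\epsilon$ is arbitrary.
\end{proof}

\begin{theo}\label{small}
Let $T_1,\ldots,T_m$ be invertible, with $\|T_i\|<\frac12$, and satisfy {\rm(I)} or {\rm(D)}. Let $p$ be a positive probability vector. Then for almost all $a\in\R^{md}$, and for all $0<q<1$, $D_q(\mu_a)$ exists and is given by \eqref{gam} and \eqref{new}.
\end{theo}

\begin{proof}
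Combine Theorem \ref{profile} with Propositions \ref{upper} and \ref{lower}.
\end{proof}

For example, let the $T_i$ all be equal, with eigenvalues of moduli $e^{-\chi_1}\geq\cdots\geq e^{-\chi_d}$. Then \eqref{gam} becomes
$$\gamma_1\chi_1+\cdots+\gamma_k\chi_k\ =\ \max_{q\leq\theta\leq1}\ \frac1\theta\Big(\chi_1+\cdots+\chi_k-\log\sum_ip_i^\theta\Big).$$
Suppose that $d=2$, $\chi_1<\chi_2$ and $-\sum_ip_i\log p_i<\chi_1<\log m<\chi_1+\chi_2$. Then $\gamma_1>1$ and $\theta_2=q$. For small $q$ we have $1<s_q<2$, and $(1-q)(s_q-D_q(\mu_a))=q(\gamma_1-1)(1-\chi_1/\chi_2)>0$ for almost all $a$.

\section{The $q$-dimensions for $q>1$}

For $q>2$ the energy of $\mu$ does not control $M_r^q(\mu_a)$. We will show instead that, under (D), an unexpectedly large moment sum produces an ergodic measure with too much entropy in certain slices. That measure depends on $a$, so we first need an estimate valid for all ergodic measures at once. We assume (D) until Section \ref{secex} and use the notation of Section \ref{seccond}.

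\subsection{Potentials and the entropy of slices}

For $k\in\G$ and $x\in\widehat\Sigma$ let $Y_k(x)=\Pi_k(x)\pi_ax$. For a $\sigma$-invariant probability measure $\nu$ on $\widehat\Sigma$ define the conditional entropy
$$h_k(\nu)\ =\ H_\nu(x_1\mid x^-,Y_k).$$
Thus $h_0(\nu)$ is the entropy of $\nu$, while for $k\geq1$ the value depends on $a$. Entropies of this kind appear in the Ledrappier--Young formula for affine systems \cite{Fe}.

The next proof compares every ergodic measure with a member of a countable family, a device that B\'ar\'any, Simon and \'Spiewak \cite{BSS} used for conformal systems. At each scale we reweight the reference measure so that its potential is almost bounded, as that of an equilibrium measure would be.

\begin{prop}\label{univ}
For almost all $a$, every ergodic probability measure $\nu$ on $\widehat\Sigma$ satisfies
\be\label{slice}
h_k(\nu)\ \leq\ \max\Big\{0,\ h_0(\nu)-\int\Lambda_k\,d\nu\Big\}\qquad(k\in\G).
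\ee
\end{prop}

\begin{proof}
We may assume that $k\geq1$. Let $\mathcal B$ be the countable family of stationary Markov measures on $\widehat\Sigma$, of any finite order, with positive rational transition probabilities. Fix $\beta\in\mathcal B$ and $n$. For $|J|=n$ put
$$w(J)\ =\ \min_{J=J'J''}\frac{\beta[J]}{\beta[J']\,\Phi^k(J'')},$$
where either factor $J'$ or $J''$ may be empty. For $t=1,2$ let
$$\J_t(x)=\big\{J:|J|=n,\ Y_k(x)\in\Pi_k(x)f_J(tB)\big\},\qquad F_t(x)=\sum_{J\in\J_t(x)}w(J).$$

We first bound $\E F_2(x)$. Write $J=J'J''$, where $J'=x|j$ is the longest initial word common to $J$ and $x$. Suppose that $j<n$ and fix $y\in[J'']$. If $J\in\J_2(x)$ then, by \eqref{adj},
$$\Pi_k(\sigma^jx)(\pi_a\sigma^jx-\pi_ay)\ \in\ \Pi_k(\sigma^jx)T_{J''}(3B).$$
The set on the right does not depend on $a$ and has $k$-dimensional volume at most $c\Phi^k(J'')$. The vector $\pi_a\sigma^jx-\pi_ay$ lies in $2B$ and has bounded density by Lemma \ref{trans}(a). So $\P(J\in\J_2(x))\leq c\Phi^k(J'')$, and this is trivially true if $j=n$. Therefore
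$$\E F_2(x)\ \leq\ c\sum_{j=0}^n\ \sum_{J\ {\rm extending}\ x|j}\frac{\beta[J]}{\beta[x|j]}\ =\ c(n+1).$$
By Fubini's theorem and the Borel--Cantelli lemma, almost every $a$ is such that, for all $\beta\in\mathcal B$,
\be\label{good}
\int F_2\,d\beta\ \leq\ n^3\quad\mbox{for all large }n.
\ee
Fix such an $a$.

Next, there is an integer $K$, depending only on the matrices, such that $\J_1(x)\subset\J_2(y)$ whenever $x_j=y_j$ for $-Kn<j\leq Kn$. Indeed, suppose that $\Pi_k(x)(\pi_ax-f_J(z))=0$ with $z\in B$. By (W1), if $K$ is large then $v=\Pi_k(y)(\pi_ay-f_J(z))$ has length at most $\alpha_-^n$. Then $z'=z+T_J^{-1}v$ lies in $2B$ and $\Pi_k(y)(\pi_ay-f_J(z'))=0$. Hence $F_1\leq F\leq F_2$ for a function $F$ that is constant on each cylinder $C$ determined by these $2Kn$ coordinates.

Now let $\nu$ be ergodic and $\epsilon>0$. By approximating the conditional law of $x_1$ given a long finite past, we may choose $\beta\in\mathcal B$ such that $g(x)=-\log\beta(x_1\mid x^-)$ satisfies $\int g\,d\nu\leq h_0(\nu)+\epsilon$. Since $-\sum_C\nu(C)\log\nu(C)\geq2Kn\,h_0(\nu)$, Jensen's inequality and \eqref{good} give
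\be\label{change}
\int\log F_1\,d\nu\ \leq\ \sum_C\nu(C)\log\frac{\nu(C)}{\beta(C)}+\log\int F\,d\beta\ \leq\ 2Kn\epsilon+o(n).
\ee

By \eqref{adj}, once $x^-$ and $x|j$ are known, $Y_k(x)$ and $Y_k(\sigma^jx)$ determine each other. The chain rule therefore gives $H_\nu(x_1\ldots x_n\mid x^-,Y_k)=nh_k(\nu)$. The set $\J_1(x)$ is determined by $x^-$ and $Y_k(x)$, it contains $x|n$, and $w/F_1(x)$ is a probability vector on it. Thus
\be\label{gibbs}
nh_k(\nu)\ \leq\ \int\big(-\log w(x|n)+\log F_1(x)\big)\,d\nu(x).
\ee
By \eqref{birk},
$$-\log w(x|n)\ =\ \max_{0\leq j\leq n}\ \sum_{i=j}^{n-1}(g-\Lambda_k)(\sigma^ix)+o(n).$$
By the ergodic theorem, this expression divided by $n$ converges boundedly, $\nu$-almost everywhere, to $\max\{0,\int(g-\Lambda_k)d\nu\}$. So \eqref{change} and \eqref{gibbs} yield \eqref{slice} up to an error $(2K+1)\epsilon$, and $\epsilon$ is arbitrary.
\end{proof}

\begin{cor}\label{linear}
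Let $a$ be as in Proposition \ref{univ}, let $q>1$ and let $s=\min\{s_q,d\}$. For every invariant probability measure $\nu$ on $\widehat\Sigma$ and every $k\in\G$,
\be\label{lin}
h_0(\nu)+(q-1)h_k(\nu)+q\int\log p_{x_1}d\nu\ \leq\ -(q-1)\int\Lambda_{\min\{s,k\}}\,d\nu.
\ee
\end{cor}

\begin{proof}
The ergodic component of $x$ is almost surely determined by $x^-$. So each term is the average of its values on the ergodic components, and we may assume that $\nu$ is ergodic. By \eqref{birk}, $\int\Lambda_t\,d\nu$ increases with $t$.

Since $s\leq s_q$, the function $p_I^q\Phi^s(I)^{1-q}$ has non-positive pressure. Jensen's inequality and \eqref{birk} then give
$$h_0(\nu)+q\int\log p_{x_1}d\nu+(q-1)\int\Lambda_s\,d\nu\ \leq\ 0,$$
which proves \eqref{lin} if $h_k(\nu)=0$. Otherwise, by \eqref{slice}, the left side of \eqref{lin} is at most
$$q\Big(h_0(\nu)+\int\log p_{x_1}d\nu\Big)-(q-1)\int\Lambda_k\,d\nu,$$
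and the bracket is non-positive, again by Jensen's inequality.
\end{proof}

\subsection{Moment sums under domination}

Jordan and Rapaport \cite{JR} deduced the dimensions of ergodic measures on self-similar sets from $L^q$ estimates. We now argue in the reverse direction, passing to invariant measures as in Misiurewicz's proof of the variational principle \cite{Mi}.

\begin{theo}\label{large}
Let $T_1,\ldots,T_m$ be invertible, with $\|T_i\|<\frac12$, and satisfy {\rm(D)}. Then for almost all $a\in\R^{md}$,
$$D_q(\mu_a)\ =\ \min\{s_q,d\}$$
for every positive probability vector $p$ and every $q>1$.
\end{theo}

\begin{proof}
The upper bound holds for all $a$ and is due to Falconer \cite{Fa99}; we recall the argument. Jensen's inequality gives $\uD_q(\mu_a)\leq d$. Suppose that $s_q<t<d$ and let $k=\lceil t\rceil$. The function $\psi(I)=p_I^q\Phi^t(I)^{1-q}$ is supermultiplicative, and $\sum_{|I|=\ell}\psi(I)\geq1$ for some $\ell$. Let $\mathcal I$ be the set of words that are minimal subject to having length divisible by $\ell$ and $\alpha_k(I)\leq r$. Then $\sum_{\mathcal I}\psi(I)\geq1$, and $Z_r(I)$ is comparable to $r^t/\Phi^t(I)$ for $I\in\mathcal I$. By superadditivity of $q$th powers, Jensen's inequality and Lemma \ref{trans}(c),
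$$M_r^q(\mu_a)\ \geq\ c^{-1}\sum_{I\in\mathcal I}p_I^qZ_r(I)^{q-1}\ \geq\ c^{-1}r^{t(q-1)}.$$
So $\uD_q(\mu_a)\leq t$.

For the lower bound let $a$ be as in Proposition \ref{univ} and let $s=\min\{s_q,d\}$. It is enough to show that every sequence $r\to0$ has a subsequence along which $M_r^q(\mu_a)\leq r^{s(q-1)-o(1)}$.

For $|I|=N$ let $Q(I)$ be the mesh cube containing $f_I(0)$. Put $\eta(Q)=\sum_{Q(I)=Q}p_I$ and $S=\sum_Q\eta(Q)^q$. Since $\pi_a[I]$ lies within distance $r$ of $f_I(0)$, we have $M_r^q(\mu_a)\leq cS$. Let $X$ be a random word of length $N$ that equals $I$ with probability $p_I\eta(Q(I))^{q-1}/S$. Write $Q=Q(X)$, and $\mathbf E$ for expectation over $X$. Then
\begin{align*}
H(X)\ &=\ \log S-\mathbf E\log p_X-(q-1)\mathbf E\log\eta(Q),\\
H(X\mid Q)\ &=\ -\mathbf E\log p_X+\mathbf E\log\eta(Q),
\end{align*}
so that
\be\label{ident}
\log S\ =\ H(X)+(q-1)H(X\mid Q)+q\,\mathbf E\log p_X.
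\ee

Regard $X$ as a point of $\widehat\Sigma$ by setting its other coordinates equal to $1$. For $1\leq k\leq d$ let $n_k\leq N$ be the least $j$ with $\alpha_k(X|j)\leq r$, and put $n_0=N$. For $0\leq j<N$ let $\kappa_j$ be the largest $k\in\G$ with $j<n_k$. It is determined by $X|j$ and is non-increasing in $j$. Define measures on $\widehat\Sigma$ by
$$\nu_k^r\ =\ \frac1N\,\mathbf E\sum_{j:\,\kappa_j=k}\delta_{\sigma^jX}\qquad(k\in\G).$$
Each sum is over an interval of $j$, so $\nu_k^r$ differs from its shift by at most $2/N$ in total variation. Passing to a subsequence, $\nu_k^r\to\omega_k\nu_k$ weakly, where $\omega_k\geq0$ and $\nu_k$ is an invariant probability measure. We claim that
\be\label{semi}
\varlimsup\frac{H(X\mid Q)}N\leq\sum_{k\in\G}\omega_kh_k(\nu_k),\qquad\varlimsup\frac{H(X)}N\leq\sum_{k\in\G}\omega_kh_0(\nu_k).
\ee

Let $\epsilon>0$. Take the conditional law of $x_1$ given $(x^-,Y_k)$ under $\nu_k$, mix it with a small multiple of the uniform law, and approximate it in $L^1$ by a continuous function. This gives probability vectors $g_k(\,\cdot\mid x^-,y)$, bounded away from $0$ and uniformly continuous in $x^-$ and $y\in\R^d$, such that the continuous function $G_k(x)=-\log g_k(x_1\mid x^-,Y_k(x))$ satisfies $\int G_k\,d\nu_k\leq h_k(\nu_k)+\epsilon$.

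Let $z$ be the centre of $Q$, so that $|z-\pi_aX|\leq cr$. With $k=\kappa_j$, the vector
$$y_j\ =\ \Pi_k(\sigma^jX)f_{X|j}^{-1}(z)$$
is determined by $X|j$ and $Q$. If $k=0$ it equals $Y_0(\sigma^jX)=0$. If $k\geq1$, then applying \eqref{adj} to $v=T_{X|j}^{-1}(z-\pi_aX)$ gives
$$|y_j-Y_k(\sigma^jX)|\ \leq\ \frac{cr}{\alpha_k(X|j)}\ \leq\ c\,2^{-(n_k-j)}.$$
For any $\delta>0$, this error is less than $\delta$ for all but a bounded number of $j$. By the chain rule and uniform continuity,
\begin{align*}
H(X\mid Q)\ &=\ \sum_{j=0}^{N-1}H(X_{j+1}\mid X_1,\ldots,X_j,Q)\\
&\leq\ -\mathbf E\sum_{j=0}^{N-1}\log g_{\kappa_j}\big(X_{j+1}\mid(\sigma^jX)^-,y_j\big)\ =\ N\sum_{k\in\G}\int G_k\,d\nu_k^r+o(N).
\end{align*}
The first inequality in \eqref{semi} follows. The second is proved in the same way, with $g_k$ depending on $x^-$ only.

Combining \eqref{ident}, \eqref{semi} and Corollary \ref{linear},
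\begin{align}
\varlimsup\frac{\log S}N\ &\leq\ -(q-1)\sum_{k\in\G}\omega_k\int\Lambda_{\min\{s,k\}}\,d\nu_k\nonumber\\
&=\ -(q-1)\lim\frac1N\,\mathbf E\sum_{j=0}^{N-1}\Lambda_{\min\{s,\kappa_j\}}(\sigma^jX).\label{last}
\end{align}
List $\G$ as $0=k_0<k_1<\cdots$ and put $t_i=\min\{s,k_i\}$. Since $\kappa_j\geq k_i$ exactly when $j<n_{k_i}$, \eqref{birk} shows that the sum in \eqref{last} equals
$$\sum_{i\geq1}\ \sum_{j<n_{k_i}}(\Lambda_{t_i}-\Lambda_{t_{i-1}})(\sigma^jX)\ =\ \sum_{i\geq1}\log\frac{\Phi^{t_{i-1}}(X|n_{k_i})}{\Phi^{t_i}(X|n_{k_i})}+o(N).$$
By (D), $\alpha_l(X|n_{k_i})=r\,e^{o(N)}$ for $k_{i-1}<l\leq k_i$. So, uniformly in $X$, the sum is $\sum_i(t_i-t_{i-1})\log(1/r)+o(N)=s\log(1/r)+o(N)$. Hence $S\leq r^{s(q-1)-o(1)}$, as required.
\end{proof}

Since $q$ may be arbitrarily large, we also obtain the optimal Frostman exponent.

\begin{cor}
Assume {\rm(D)}. For almost all $a$ and every positive probability vector $p$,
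$$\lim_{r\to0}\frac{\log\sup_z\mu_a(B(z,r))}{\log r}\ =\ \lim_{q\to\infty}\min\{s_q,d\}.$$
\end{cor}

\begin{proof}
The supremum is comparable to $\max_Q\mu_a(Q)$, which lies between $M_r^q(\mu_a)^{1/(q-1)}$ and $M_r^q(\mu_a)^{1/q}$.
\end{proof}

\subsection{An example without domination}\label{secex}

Domination ensures that the direction in which $T_I$ contracts most is determined, to high accuracy, by the last letters of $I$. Without it, early letters can select a direction in which a later part of the construction overlaps exactly. This can affect the $q$-dimension as soon as $q>2$.

\begin{theo}\label{example}
Let $q>2$. There are invertible $2\times2$ matrices $T_1,\ldots,T_4$ with $\|T_i\|<\frac12$, a positive probability vector $p$ with $s_q<1$, and non-empty open sets $V,V'\subset\R^8$, such that
$$D_q(\mu_a)=s_q\quad(a\in V)\qquad\mbox{and}\qquad\uD_q(\mu_a)<s_q\quad(a\in V').$$
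\end{theo}

\begin{proof}
Choose $\frac14<\rho<\frac12$ with $2^q\rho^2>1$, and then $0<\rho'<\frac12-\rho$. Let
$$T_1=\rho'\begin{pmatrix}1&0\\0&\frac12\end{pmatrix},\qquad T_2=\rho'\begin{pmatrix}1&\frac12\\0&\frac12\end{pmatrix},\qquad T_3=T_4=\rho\begin{pmatrix}1&0\\0&1\end{pmatrix}.$$
Put $\rho_1=\rho_2=\rho'$, $\rho_3=\rho_4=\rho$ and $p_i=\rho_i^s$, where $s<1$ satisfies $\sum_i\rho_i^s=1$. If $I$ contains $j$ letters from $\{1,2\}$ then
\be\label{tri}
T_I\ =\ \rho_I\begin{pmatrix}1&b_I\\0&2^{-j}\end{pmatrix}.
\ee
Here $b_I$ depends only on the subword formed by these $j$ letters, and the $2^j$ possible subwords give the values $0,2^{-j},\ldots,1-2^{-j}$. In particular $\rho_I\leq\alpha_1(I)\leq2\rho_I$, so $s_q=s$.

Since $\sum_i\rho_i<1$, there are $t_i$ such that the $\rho_i[0,1]+t_i$ are disjoint subintervals of $[0,1]$. Let $V$ be a small neighbourhood of the point given by $a_i=(t_i,0)$. There is $\delta>0$ such that, for $a\in V$ and $x_1\neq y_1$, the vector $(u_1,u_2)=\pi_ax-\pi_ay$ satisfies $|u_1|-|u_2|\geq\delta$. By \eqref{tri}, $|\pi_ax-\pi_ay|$ is then comparable to $\rho_{x\wedge y}$ for all distinct $x,y$. So $\mu_a(B(z,r))$ is comparable to $r^s$ for $z$ in the support, and $D_q(\mu_a)=s$.

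Let $V'$ be the set of $a$ for which $v=(v_1,v_2)=a_4-a_3$ satisfies $0<-v_1<v_2$, and fix $a\in V'$. For large $l$, let $j$ be a most probable number of letters from $\{1,2\}$ in a word of length $l$ with law $\mu$. Let $n$ be the largest integer with $\rho^n\geq2^{-j}$. Choose a subword of length $j$ whose value $b$ is within $2^{-j}$ of $-v_1/v_2$, and let $\mathcal I$ be the set of words of length $l$ whose letters from $\{1,2\}$ form this subword. Then
$$\sum_{I\in\mathcal I}p_I\ \geq\ \frac{2^{-j}}{l+1}\ \geq\ \frac{\rho^{n+1}}{l+1}.$$
The number $r=\rho_I\rho^n$ is the same for all $I\in\mathcal I$, and $|T_Iv|\leq cr$ by \eqref{tri}.

The points $f_J(0)$, $J\in\{3,4\}^n$, lie on a translate of the segment from $0$ to $2v$. So for each $I\in\mathcal I$ the set $\bigcup_J[IJ]$, which has measure $2^np_I\rho^{ns}=2^nr^s$, is mapped by $\pi_a$ into a ball of radius $cr$. These subsets of $\Sigma$ are disjoint, so by superadditivity of $q$th powers
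$$M_r^q(\mu_a)\ \geq\ c^{-1}(2^nr^s)^{q-1}\sum_{I\in\mathcal I}2^np_I\rho^{ns}\ \geq\ \frac{(2^q\rho^2)^n}{c\,(l+1)}\,r^{s(q-1)}.$$
As $l\to\infty$, both $n/l$ and $\log(1/r)/l$ tend to positive limits. Hence the $q$-dimensions may be computed along these scales, and $\uD_q(\mu_a)<s$.
\end{proof}

\end{document}
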